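\documentclass[twoside,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\kk}{\mathbf k}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Resonance of Hecke Eigenvalues at Primes of $\Fq[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwaniec, Luo and Sarnak predicted that Hecke eigenvalues at primes, twisted by a square root phase, sum to a non-zero multiple of $N^{3/4}$, and that the sum without the eigenvalues is smaller by a power of $N$. We prove both statements over $\Fq[t]$, for every fixed and sufficiently large $q$ of characteristic at least $11$ and for tamely ramified forms. Both go beyond the bound given by the Riemann hypothesis.
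\end{abstract}
\maketitle

\section{History and Introduction}

Let $\lambda(n)$ be the normalized Hecke eigenvalues of a cusp form. Our subject is the true size of
\begin{equation}\label{classical}
\sum_{n\le N}\lambda(n)\Lambda(n)e(\alpha\sqrt n),
\end{equation}
and of the same sum with $\lambda(n)$ removed. Iwaniec, Luo and Sarnak \cite{ILS} made a prediction about each.

The first is their Hypothesis S, that the sum of $e(2\sqrt p/c)$ over the primes $p\le N$ in a reduced class modulo $c$ is $O(N^{1/2+\epsilon})$. A weak form, the bound $c^{O(1)}N^\theta$ for some $\theta<3/4$, would already carry their density theorem for low-lying zeros past the support $(-2,2)$. For a fixed phase, Vinogradov obtained the exponent $7/8$ and Ren \cite{Ren} obtained $4/5$. The generalized Riemann hypothesis gives $3/4$. See \cite{Ye} for a recent account.

The second is that square root cancellation fails for \eqref{classical}. Under very strong hypotheses they found, at a resonant frequency $\alpha$, the formula $ZN^{3/4}+O(N^{5/8+\epsilon})$ with $Z\ne0$. Zhao \cite{Zhao} proved that \eqref{classical} is $O(N^{5/6}\log^{21}3N)$. The Riemann hypothesis gives $O(N^{3/4+\epsilon})$, which just fails to detect the main term.

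Over $\Fq[t]$ the Riemann hypothesis is a theorem, and it stops at the same exponent. We go past it in both problems.

Let $q$ be a power of an odd prime $p$, and let $\psi$ be a non-trivial additive character of $\Fq$. Put $s=1/t$, $|x|=q^{\deg x}$ and $e(x)=\psi(\Res x)$, where $\Res$ is the coefficient of $t^{-1}$ in the expansion at infinity. A frequency is an expression
\[
\alpha=\alpha_0t^{\deg\alpha}A(s),\qquad \alpha_0\in\Fq^\times,\quad \deg\alpha\in\tfrac12\mathbb Z,\quad A\in1+s\Fq[[s]].
\]
For $g$ monic of degree $n$, put $g^*=s^ng(1/s)$ and $\sqrt g=t^{n/2}\sqrt{g^*}$, the last root having constant term $1$. We always assume that
\[
h=n/2+\deg\alpha
\]
is an integer, so that $e(\alpha\sqrt g)$ is defined, and we write $N=q^n$.

Let $\pi$ be a cuspidal automorphic representation of $PGL_2$ over $\Fq(t)$ whose Galois representation is everywhere tamely ramified. For $p\ge5$, every non-isotrivial elliptic curve gives an example. Let $Q$ be the finite part of its conductor and $\eta=\pm1$ the product of its finite local root numbers. Let $\lambda$ and $\mu_\pi$ be the coefficients of its normalized finite $L$-function and of the reciprocal. Put
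\[
S(N)=\sum_{\deg g=n}\lambda(g)\Lambda(g)e(\alpha\sqrt g).
\]
For a ratio $\beta$ of monic polynomials define
\begin{equation}\label{singular}
\mathfrak S(\beta)=\prod_PG_{\beta,P}(|P|^{-1}),\qquad
G_{\beta,P}(x)=\frac1{1-x}\sum_{l=0}^2\lambda(P^{l+\ord_P\beta})\mu_\pi(P^l)x^l.
\end{equation}
Here $\lambda$ vanishes at negative powers and the product is ordered by degree. All but finitely many factors equal $1-\lambda(P^2)/|P|$. Finally, let $\gamma=1$ for even $h$ and $\gamma=q^{-1/2}\sum_{x\in\Fq}\psi(\alpha_0x^2/2)$ for odd $h$.

\begin{theorem}\label{resonance}
There is an absolute constant $q_0$ such that the following holds for $p\ge11$ and $q\ge q_0$. Fix $\pi$ and $\alpha$, put $\beta=\alpha^2Q/\alpha_0^2$, and let $n\to\infty$. If $\beta\in\Fq(t)$, then
\[
S(N)=ZN^{\frac34}+O\big(N^{\frac34-\frac1{1000}}\big),\qquad Z=\overline\gamma\,\eta\,|\alpha Q|^{-\frac12}\,\mathfrak S(\beta),
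\]
and $Z\neq0$ for $\alpha=\pm2/\sqrt Q$. If $\beta\notin\Fq(t)$, then $S(N)=o(N^{3/4})$, with a power saving unless $\beta$ is a Liouville series. The implied constants depend on $q$, $\pi$ and $\alpha$.
\end{theorem}

\begin{theorem}\label{hypS}
Let $p\ge11$ and $q\ge q_0$. For all $n$, all $\alpha$, all monic $c$ and all $\xi$ prime to $c$,
\[
\sum_{\substack{\deg g=n\\ g\equiv\xi\bmod c}}\Lambda(g)e(\alpha\sqrt g)\ll q^{O(1+\deg c+|\deg\alpha|)}N^{\frac34-\frac1{1000}},
\]
with absolute implied constants.
\end{theorem}

The case $\alpha=2/c$ is the weak Hypothesis S over $\Fq[t]$. We do not reach the predicted exponents $5/8$ and $1/2$, and we prove nothing new over $\mathbb Z$.

The closest work known to us is that of Sawin \cite{Saw1,Saw2}. From it we take the interpretation of sums over factorizations through symmetric groups, and the plan of combining cohomological vanishing with Betti number bounds. There, as in Katz's work on singular sums \cite{KaS}, cancellation comes from the small dimension of a singular locus. Here that locus contains all the squares when $\alpha$ is constant, and its dimension gives only the exponent $3/4$. That a vanishing statement for a few points can propagate to a linear range is known for braid groups, from work of Ellenberg and Shusterman \cite{ES} and of Ma \cite{Ma}. Our sheaves are wildly ramified, and we argue directly in characteristic $p$. Artin's vanishing theorem reduces us to polynomials whose roots mostly lie in clusters of ten. We then gain one cohomological degree from each cluster with at least five roots in the M\"obius variable.

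We use the following conventions.

\noindent Sums over polynomials of given degree run over monic ones, and $P$ is prime.\\
$\kk=\overline{\mathbb F}_q$, and all geometry is over $\kk$, with $\Ql$-coefficients.\\
$M_d\cong\A^d$ is the space of monic polynomials of degree $d$.\\
$W\cong\A^{h+1}$ is the group of series $1+w_1s+\dots+w_{h+1}s^{h+1}$ modulo $s^{h+2}$.\\
$\cL(f)$ is the Artin--Schreier sheaf with trace function $\psi(f)$.\\
A complex has \emph{amplitude} $\le a$ if it lies in ${}^pD^{\le a}$.\\
\emph{Locally} means on the strict henselization at the point in question.

\section{Preliminary Lemmas}

\begin{lemma}\label{perv}
Let $K$ have amplitude $\le a$ on a separated scheme $Y$ of finite type.
\begin{enumerate}
\item[(a)] Direct images under affine maps and restrictions to subschemes have amplitude $\le a$. If $Y$ is a union of $d+1$ affine open sets, then $H^l(Y,K)=0$ for $l>a+d$.
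\item[(b)] If $\iota$ is the inclusion of a subset defined by $d$ equations, then $\iota^!K$ has amplitude $\le a+d$.
\item[(c)] If $K$ is perverse with support of dimension $\le d$, then its stalks lie in degrees $\ge-d$, and $\cH^{-d}K$ has no non-zero local section supported in dimension $<d$.
\item[(d)] If $K$ is perverse on an affine space $Y$, then $H^l_c(Y,K)=0$ for $l<0$. For a general hyperplane $H$ and $l>0$, the group $H_c^l(Y,K)$ is a quotient of $H_c^{l-2}(H,K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
See \cite[\S\S4.0--4.2]{BBD}. The last assertion is the dual of Deligne's weak Lefschetz theorem \cite[Corollary 3.4.1]{KaA}.
\end{proof}

\begin{lemma}\label{fourier}
Let $E$ be a complex on a connected commutative unipotent group $U$. For a character sheaf $\cN$ put $E(\cN)=R\Gamma_c(U,E\otimes\cN)$.
\begin{enumerate}
\item[(a)] If every $E(\cN)$ lies in degrees $\le J$, then so do the stalks of $E$.
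\item[(b)] If $E(\cN)$ lies in degrees $\le0$ for every non-trivial $\cN$, then ${}^p\tau_{>0}E$ is a constant complex.
\end{enumerate}
\end{lemma}
\begin{proof}
The $E(\cN)[\dim U]$ are the stalks of the Fourier transform of $E$. This transform is invertible and exact for the perverse $t$-structure \cite{Sai}. Inversion gives (a). In (b), the transform of ${}^p\tau_{>0}E$ is supported at the origin.
\end{proof}

Let $\sigma$ and $f$ be functions on $Y$. We write $\Psi(\cG,f)$ for the nearby cycles of $\cG\otimes\cL(f/\sigma)[-1]$ along $\sigma=0$. For a function $\Phi$ on a smooth variety $T$, we write $\phi_\Phi$ for $\Psi(\Ql[\dim T+1],\Phi)$, formed on $T\times\A^1_\sigma$. It is a complex on $T$.

\begin{lemma}\label{nearby}
\begin{enumerate}
\item[(a)] $\Psi$ preserves perversity. It commutes with smooth pull-back, finite direct image and duality, the last replacing $\psi$ by $\overline\psi$. Moreover
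\[
\Psi(\cG\boxtimes\Ql[\dim T],f+\Phi)=\Psi(\cG,f)\boxtimes\phi_\Phi.
\]
\item[(b)] Let $\jmath$ be the inclusion of $\{\sigma\ne0\}$. The restriction of $R\jmath_*(\cG\otimes\cL(f/\sigma))$ to $\sigma=0$ is the cone of an endomorphism of a direct summand of $\Psi(\cG,f)$.
\item[(c)] $\phi_\Phi$ is supported on the critical set of $\Phi$. The stalk of $\phi_{x^2}$ at $0$ is a line on which $x\mapsto-x$ acts by $-1$. The stalk of $\cH^{-1}\phi_{xyz}$ at $0$ is $\Ql^3/\Ql$, on which the linear symmetries of $xyz$ act by permuting the three coordinate planes.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) see \cite[\S4]{Il2}. In (b) the restriction is the cohomology of inertia acting on the nearby cycles, and the summand is their unipotent part.

For (c), normalize $\Phi$ to vanish at the point considered. Nearby cycles over a curve commute with arbitrary base change \cite[\S1]{Il3}, and we apply this to $\Phi$. It shows that the stalk of $\cH^l\phi_\Phi$ is the local Fourier transform $\mathrm F^{(0,\infty')}$ of the ordinary vanishing cycles of $\Phi$ in degree $l+\dim T-1$. This transform is exact and preserves the dimension of tame representations \cite[\S2.4]{Lau}. So (c) follows from the ordinary vanishing cycles of a smooth function, of $x^2$ and of a normal crossing.
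\end{proof}

The next lemma takes the place of the first derivative test.

\begin{lemma}[Non-stationary Phase]\label{flow}
Let $y\in Y(\kk)$ with $\sigma(y)=0$. Let $F:(\epsilon,y')\mapsto F_\epsilon(y')$ be a map from a neighbourhood of $(0,y)$ in $\A^1\times Y$ to $Y$. Suppose that $F_0$ is the identity, that $\sigma\circ F_\epsilon=\sigma$, and that locally $F^*\cG\cong\Ql\boxtimes\cG$. If $\partial_\epsilon f(F_\epsilon y)\ne0$ at $\epsilon=0$, then $\Psi(\cG,f)$ vanishes near $y$.
\end{lemma}
\begin{proof}
The map $(\epsilon,y')\mapsto(\epsilon,F_\epsilon y')$ is a map of flat $\A^1$-schemes and is the identity for $\epsilon=0$. So it is \'etale at $(0,y)$. In the coordinates it provides, the Jacobian criterion over $Y$ shows that $(\epsilon,y')\mapsto(f(y'),F_\epsilon y')$ is \'etale too. Hence $F:\A^1\times H\to Y$ is \'etale at $(0,y)$, where $H=\{f=f(y)\}$. On $\A^1\times H$ both $\sigma$ and $\cG$ come locally from $H$, and $f\circ F$ can replace $\epsilon$ as a coordinate. Now apply Lemma \ref{nearby}(a),(c).
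\end{proof}

\begin{lemma}\label{euler}
\begin{enumerate}
\item[(a)] Let $\overline Y$ be a normal compactification of a normal variety $Y$. Two lisse sheaves on $Y$ have the same Euler characteristic $\chi_c$ if their traces agree on all pro-$p$ elements of the local fundamental groups of $Y$ at all points of $\overline Y$.
\item[(b)] For any Laurent polynomial $f$, we have $|\chi_c(\mathbb G_m^d,\cL(f))|\le d!\,\mathrm{Vol}(f)$. Here $\mathrm{Vol}(f)$ is the volume of the convex hull of $0$ and the exponents of $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is due to Deligne \cite[\S2]{Il1}, and (b) to Adolphson and Sperber \cite{AS}.
\end{proof}

By the work of Drinfeld (see \cite{Laf}), $\pi$ corresponds to an irreducible middle extension sheaf $\cF_\pi$ on $\A^1$, of rank two, weight zero and trivial determinant. In particular $\lambda$ is real and bounded by the divisor function.

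\begin{lemma}\label{FE}
Let $h\ge0$, and let $\chi$ be a character of $W(\Fq)$ that is non-trivial on $1+\Fq s^{h+1}$. Write $\chi(g)=\chi(g^*)$ and $\tau(\chi)=\sum_{\deg m=h}\chi(m)$. Then $|\tau(\chi)|=q^{h/2}$, and for $i+i'=2h+\deg Q$,
\[
\sum_{\deg a=i}\lambda(a)\chi(a)=\eta|Q|^{\frac12}\chi(Q)\tau(\chi)^2q^{-i'}\sum_{\deg a=i'}\lambda(a)\overline\chi(a).
\]
\end{lemma}
\begin{proof}
The character $\chi$ is ramified only at infinity, with Swan conductor $h+1$. So $L(u,\chi)$ and $L(u,\pi\otimes\chi)$ are polynomials of degrees $h$ and $2h+\deg Q$, with inverse roots of modulus $\sqrt q$ \cite{De}. It remains to see that the second has leading coefficient $\eta|Q|^{1/2}\chi(Q)\tau(\chi)^2$. Apply the product formula \cite[\S3.2]{Lau} with the differential $dt$. The finite places give $\eta|Q|^{1/2}\chi(Q)$. At infinity $\cF_\pi$ is tame with trivial determinant, so the local constant of its twist is the square of that of $\chi$ \cite[\S4]{DH}.
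\end{proof}

\section{Partition of the von Mangoldt Function}

For $i+j=n$ put
\[
T_j=\sum_{\deg a=i}\sum_{\deg b=j}\lambda(a)\mu_\pi(b)e(\alpha\sqrt{ab}),\qquad
T_j'=\sum_{\substack{\deg a=i,\ \deg b=j\\ ab\equiv\xi\bmod c}}\mu(b)e(\alpha\sqrt{ab}).
\]
The coefficients of $uL'/L=-L\cdot u(1/L)'$ agree with $\lambda(g)\Lambda(g)$ except at higher prime powers. Hence
\begin{equation}\label{partition}
S(N)=-\sum_{j\le n}jT_j+O(N^{\frac12+\epsilon}).
\end{equation}
Likewise the sum in Theorem \ref{hypS} equals $-\sum_jjT_j'$. Section 4 bounds the terms with $j\ge9n/20$, and Section 5 evaluates the others.

\section{Bilinear Forms}

In this section $p\ge11$, and we absorb $\alpha_0$ into $\psi$. Let $\cF$ be a sheaf on $\A^1$ without punctual sections, lisse of rank one or two outside a finite set $\Sigma$, and tame at infinity. Put $\Delta=1+|\Sigma|+|\deg\alpha|$. Let $\mathrm{sym}:\A^n\to M_n$ send $x$ to $\prod(t-x_l)$, and define
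\[
\cK_{i,j}=\big(\mathrm{sym}_*\cF^{\boxtimes n}\otimes(1\boxtimes\sgn)\big)^{S_i\times S_j}.
\]
Then $\cK_{i,j}[n]$ is perverse. For $\cF=\cF_\pi$ the trace of $\cK_{i,j}$ at $g$ is $(-1)^j\sum\lambda(a)\mu_\pi(b)$, summed over $ab=g$ with $\deg b=j$. Put $\cE=\cL(\Res\alpha\sqrt g)$.

\begin{theorem}\label{vanishing}
If $j\ge9n/20$, then $H^l_c(M_n,\cK_{i,j}[n]\otimes\cE)=0$ for $l>n/2-n/400+O(\Delta)$. The implied constant is absolute.
\end{theorem}

These groups vanish for $l>n$. So in the proof we may assume that $\Delta/n$ is smaller than any given absolute constant.

\subsection{Passage to the boundary}
Let $Y_d$ be the scheme of triples $(w,g,\nu)$ with
\begin{equation}\label{Y}
A^2g^*\equiv\nu w^2\pmod{s^{h+2}}.
\end{equation}
Here $w=\sum_{l\le h+1}w_ls^l\ne0$, $g$ is any polynomial of degree $\le d$, $g^*=s^dg(1/s)$, $\nu$ is a scalar, and $(g,\nu)\ne(0,0)$. On $Y_d$ put
\[
\sigma=w_0,\qquad f=w_{h+1},\qquad m(t)=w_0t^h+w_1t^{h-1}+\dots+w_h.
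\]
Let $X$ be the quotient of $Y_n$ by the scalings $(w,g,\nu)\mapsto(aw,bg,ba^{-2}\nu)$. The map $Y_n\to X$ is smooth, and the map $\varpi:X\to\PP^{h+1}$ given by $w$ is proper.

The open set $g^*(0)\neq0$ of $X$ is $M_n$. There $\varpi$ is the map $g\mapsto A\sqrt{g^*}$ to $W=\{\sigma\ne0\}$, and $\cE=\cL(f/\sigma)$. We extend $\cK_{i,j}$ by zero to $X$, and regard such sheaves as sheaves on the $Y_d$ in the same way. Let $B$ be the restriction to $\sigma=0$ of the derived direct image of $\cK_{i,j}[n]\otimes\cL(f/\sigma)$ from $\varpi^{-1}(W)$. Put $B'=R\varpi_*B$, a complex on $\PP^h=\{\sigma=0\}$.

\begin{lemma}\label{boundary}
$B'$ has amplitude $\le0$, and $H_c^l(M_n,\cK_{i,j}[n]\otimes\cE)\cong H^{l-1}(\PP^h,B')$ for $l\ge2$.
\end{lemma}
\begin{proof}
Let $E$ be the restriction of $R\varpi_*\cK_{i,j}[n]$ to $W$. Let $\cN$ be a non-trivial character sheaf on $W$, and $\cN_1$ its pull-back under $x\mapsto\sqrt{1-xs}$. Since $W\cong M_{h+1}$ and $\cN$ has odd order, $\cN_1$ is a non-trivial local system on $\A^1$. So it is wild at infinity, and $H^2_c(\A^1,\cF\otimes\cN_1)=0$. Now $E(\cN)$ is a summand of $R\Gamma_c(\A^1,\cF\otimes\cN_1[1])^{\otimes n}$. By Lemma \ref{fourier}(b), ${}^p\tau_{>0}E$ is constant.

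The sheaf $\cL(w_{h+1})$ on the affine space $W$ has no cohomology, and its derived direct image vanishes on $\PP^h$. By proper base change, $B'$ is the boundary restriction of the direct image of $E\otimes\cL(w_{h+1})$. We may therefore replace $E$ by ${}^p\tau_{\le0}E$. Both claims follow from Lemma \ref{perv}(a) and the exact sequence relating $H_c^*(W)$, $H^*(W)$ and the boundary.
\end{proof}

By Lemma \ref{nearby}(b), the support of $B$ and the amplitudes of its $!$-restrictions are controlled by those of the perverse sheaf $\Psi=\Psi(\cK_{i,j}[n+2],f)$ on $Y_n$. To study it we split off roots by the map
\begin{equation}\label{split}
Y_{n-d}\times M_d\to Y_n,\qquad ((v,g_1,\nu),g_2)\mapsto(v\sqrt{g_2^*},\,g_1g_2,\,\nu).
\end{equation}
This is a base change of multiplication of polynomials, so it is \'etale where $g_1$ is non-zero and prime to $g_2$. There it pulls $\cK_{i,j}$ back to $\bigoplus\cK_{i',j'}\boxtimes\cK_{i-i',j-j'}$. It also preserves $\sigma$.

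\begin{lemma}\label{support}
Let $(w,g,\nu)$ be a point of the support of $\Psi$ with $m\ne0$ and $g\ne0$. Then every root of $g$ outside $\Sigma$ is a root of $m$, and
\begin{equation}\label{logder}
\frac{2m'}{m}-\frac{g'}g=\frac{2\alpha'}{\alpha}+O(t^{-\deg m-2}).
\end{equation}
\end{lemma}
\begin{proof}
Let $z\notin\Sigma$ be a root of $g$ of multiplicity $d$. By \eqref{split} and Lemma \ref{nearby}(a) we may work on $Y_{n-d}\times\A^d$ with the sheaves $\cK_{i',j'}\boxtimes\cF^{\boxtimes d}$. The second factor is locally constant. The derivative of $f$ in $x_1$ is the coefficient of $s^{h+1}$ in $-\frac12sw/(1-zs)$, which is $-m(z)/2$. Lemma \ref{flow}, applied to translation of $x_1$, gives $m(z)=0$.

For \eqref{logder} we move the roots near infinity. Put $d=n-\deg g$. Consider points of $Y_n$ together with a factorization $g^*=G\prod_{l\le d}(s-s_l)$, near the point $s_1=\dots=s_d=0$ above ours. Locally $\cK_{i,j}$ is a sum of direct summands of finite direct images of sheaves $\cK'\otimes\bigotimes_ls_l^*\cF$. Here $\cK'$ depends only on $G$, and $\cF$ is extended by zero at $s=0$. For $1\le a\le h+1$ put
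\[
\varphi(s)=s+\epsilon s^{a+1},\qquad U=\prod_l\frac{\varphi(s)-\varphi(s_l)}{s-s_l},\qquad V=A\sqrt{G/G(0)}.
\]
Keep $G$ fixed and deform the other variables by
\[
s_l\mapsto\varphi(s_l),\qquad \nu\mapsto\nu U(0),\qquad w\mapsto V\cdot\Big(\Big(\frac wV\sqrt{U/U(0)}\Big)\circ\varphi^{-1}\Big).
\]
This preserves \eqref{Y} and $\sigma$. It preserves the sheaves locally, because $\varphi(s_l)/s_l$ is a unit and $\cF$ is tame at infinity. At our point $U=(1+\epsilon s^a)^d$, so
\[
\partial_\epsilon w\big|_{\epsilon=0}=\tfrac12s^aw\cdot s\frac{d}{ds}\log\frac{A^2g^*}{w^2}.
\]
By Lemma \ref{flow} the coefficient of $s^{h+1}$ vanishes for every $a$. Since $w\equiv s^hm\bmod s^{h+1}$, this says that
\[
s^hm\cdot s\frac d{ds}\log\frac{\alpha^2g}{m^2}=O(s^{h+1}),
\]
which is \eqref{logder}.
\end{proof}

\subsection{Clusters of roots}
In this subsection we write $g\in M_{2L}$ uniquely as $m^2+r$, with $m\in M_L$ and $\deg r<L$. Put
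\[
\Phi_L(x_1,\dots,x_{2L})=\Res\sqrt{\textstyle\prod_l(t-x_l)}.
\]
This polynomial is symmetric and invariant under translation.

\begin{lemma}\label{normal}
Let $2L<p$, and let $\cO$ be a henselian local $\kk$-algebra with residue field $\kk$. Let $g=m^2+r\in M_{2L}(\cO)$ reduce to $(t-z)^{2L}$. Let $U$ be an $\cO$-linear form on polynomials of degree $<L$ that reduces to $r\mapsto\frac12\Res(ur/(t-z)^L)$, where $u\in\kk[t]$ and $u(z)\neq0$. Then there is $\varphi\in\cO[t]$, with $\varphi'(z)$ a unit, such that
\[
U(r)=\Phi_L(\varphi(x_1),\dots,\varphi(x_{2L})),
\]
where the $x_l$ are the roots of $g$.
\end{lemma}
\begin{proof}
Take $z=0$ and $\varphi=\varphi_1t+\dots+\varphi_Lt^L$. The right side is a polynomial in the coefficients of $\varphi,m,r$ that vanishes for $r=0$. So it equals $U_{\varphi,g}(r)$, for a linear form $U_{\varphi,g}$ depending polynomially on $\varphi$ and $g$.

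To find this form at $g=t^{2L}$, take $g=t^{2L}+\epsilon r$ with $\epsilon^2=0$. By Newton's identities the right side is then
\[
-\frac{1}{2(L+1)}\sum_l\varphi(x_l)^{L+1}=-\frac1{2(L+1)}\Res\frac{\varphi^{L+1}g'}g=\frac\epsilon2\Res\frac{\varphi^L\varphi'r}{t^{2L}}.
\]
The integers $L+1,\dots,2L$ are invertible. Hence $\varphi\mapsto(\varphi^{L+1})'/((L+1)t^L)$ is an \'etale surjection from $\{\varphi_1\ne0\}$ onto the units modulo $t^L$. Hensel's lemma now solves $U_{\varphi,g}=U$.
\end{proof}

Let $T=\A^{10}/\mathbb G_a$ be the quotient by translations, and let $\phi=\phi_{\Phi_5}$ on $T$.

\begin{lemma}\label{tworows}
The costalk of $\phi$ at $0$ lies in degrees $\le4$. In degree $4$ it contains no non-zero vector on which the permutations of three of the coordinates act by $\sgn$.
\end{lemma}
\begin{proof}
At a critical point of $\Phi_5$, every root of $g$ is a root of $m$. Then $2m'/m-g'/g=O(t^{-7})$ has at most five poles, all simple, so it is zero. As $p>10$, this forces $g=m^2$. Thus $\phi$ is supported on the four-dimensional linear spaces $T_{\mathcal M}$, indexed by the perfect matchings $\mathcal M$ of the coordinates, on which matched coordinates agree.

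By duality and Lemma \ref{perv}(c), it remains to consider a germ $\zeta$ at $0$ of $\cH=\cH^{-4}\phi$ that is anti-invariant under permutations of $\{1,2,3\}$. We must show that it vanishes at the generic point of each $T_{\mathcal M}$.

Near a polynomial $\prod(t-z_c)^{2L_c}$ with distinct $z_c$, factor $g=\prod(m_c^2+r_c)$. Then $\Res\sqrt g=\sum U_c(r_c)$, with forms $U_c$ as in Lemma \ref{normal}. So $\Phi_5$ is locally a smooth equivariant pull-back of $\sum\Phi_{L_c}$. Up to constant factors,
\[
\Phi_1=(x_1-x_2)^2,\quad \Phi_2=(x_1+x_2-x_3-x_4)(x_1-x_2+x_3-x_4)(x_1-x_2-x_3+x_4).
\]
Lemma \ref{nearby} now gives two facts.
\begin{itemize}
\item At the generic point of $T_{\mathcal M}$, the stalk of $\cH$ is a line on which the transposition of a matched pair acts by $-1$.
\item Let $J$ be the union of two pairs of $\mathcal M$, and consider the subspace of $T_{\mathcal M}$ on which the four coordinates in $J$ agree. At its generic point the stalk $\cH_J$ is the irreducible two-dimensional representation of $S_J$.
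\end{itemize}

Suppose first that $\mathcal M$ matches $1$ with $2$. Choose $J\supset\{1,2,3\}$. Then $\cH_J$ has no anti-invariant vector for $S_3$. So $\zeta$ vanishes in $\cH_J$, and hence generically on $T_{\mathcal M}$.

Otherwise, choose $J\supset\{1,2\}$. Let $\mathcal M'$ agree with $\mathcal M$ outside $J$ and match $1$ with $2$. By Lemma \ref{perv}(c), $\cH_J$ injects into the sum of the three adjacent generic stalks, which $S_J$ permutes transitively. So its map to the stalk on $T_{\mathcal M'}$ is non-zero. This map commutes with $(12)$, and is therefore injective on the line where $(12)$ acts by $-1$. The image of $\zeta$ lies on that line and maps to zero by the first case. So again $\zeta$ vanishes in $\cH_J$.
\end{proof}

\subsection{Proof of Theorem \ref{vanishing}}
Put $k=\lfloor199n/2000\rfloor$, so that $5k\le n/2-n/400$. Consider rational functions with at most $h-4k+|\Sigma|$ poles, all simple, that equal $2\alpha'/\alpha+O(t^{-5k-2})$. Since $2(h-4k+|\Sigma|)\le5k$, there is at most one. Choose distinct $z_1,\dots,z_k\in\kk\setminus\Sigma$, avoiding its poles if it exists.

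Let $\Pi\subset\PP^h$ be the linear space on which $f=0$ and $\prod_c(t-z_c)^5$ divides $m$. Its complement is a union of $5k+1$ affine open sets, so
\begin{equation}\label{complement}
H^l(\PP^h\setminus\Pi,B')=0\qquad(l>5k).
\end{equation}
Divide $\Pi$ into strata by fixing the orders $l_c=\ord_{z_c}m\ge5$. Each stratum is a complement of hyperplanes in a projective space, hence affine.

Above $\Pi$ we have $\ord_sw\le h-5k$. Thus $w^2\not\equiv0$, so $g\ne0$, and $w$ and $g$ determine $\nu$. By Lemma \ref{support}, $w$ determines $g$ on the support of $B$, up to a scalar and finitely many choices. So this support is finite over $\Pi$.

\begin{lemma}\label{gain}
The $!$-restriction of $\Psi$ to the preimage of any stratum has amplitude $\le h+1-n/400$.
\end{lemma}

Granting this, the same bound holds for $B$, and by finiteness for $B'$. By Lemma \ref{perv}(a), the cohomology of $B'$ with supports in $\Pi$ vanishes above degree $h+1-n/400$. Together with \eqref{complement} and Lemma \ref{boundary}, this proves Theorem \ref{vanishing}.

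\begin{proof}[Proof of Lemma \ref{gain}]
We work locally at a point $(w^0,g^0,\nu^0)$ of the support above the stratum. A superscript $0$ denotes a value at this point.

\emph{Step 1: most $z_c$ are roots of order ten.} At least $6k-h=0.097n-O(\Delta)$ of the $l_c$ equal $5$. The polynomial $m^0$ has degree $\ge5k$ and at most $h-4k$ distinct roots. By Lemma \ref{support} and the choice of the $z_c$, the left side of \eqref{logder} has no pole at $z_c$. Thus $\ord_{z_c}g^0\equiv2l_c\bmod p$. If $l_c=5$, this order is $10$ or at least $21$.

Call $c$ \emph{good} if $l_c=5$ and $\ord_{z_c}g^0=10$, and let $R$ be the number of good indices. Then $10R+21(6k-h-R)\le n$, which gives $R\ge0.0942n$. Put $h_1=h-5R$ and $n_1=n-10R$. Since $16\times0.0942>3/2$, we have
\begin{equation}\label{room}
R\ge h_1+n_1.
\end{equation}
From now on $c$ runs over good indices. Put $M=\prod(t-z_c)^5$, and write $m^0=Mm_1^0$ and $g^0=M^2g_1^0$. By \eqref{split} we may work on $Y_{n_1}\times M_{10}^R$, with coordinates $y=(v,g_1,\nu)$ and $g_c=m_c^2+r_c$. With $\tilde v=t^{h_1}v$, we have $\tilde v^0=m_1^0+O(t^{-5R-1})$ and
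\begin{equation}\label{phase}
f=\Res\Big(\tilde v\prod_c\sqrt{g_c}\Big)=\Res\Big(\tilde v\prod_cm_c\Big)+\sum_cU_c(r_c).
\end{equation}
The linear forms $U_c$ depend on all the variables, and $U_c^0(r)=\frac12\Res(m^0r/(t-z_c)^{10})$. Lemma \ref{normal} gives $U_c(r_c)=\Phi_5(\varphi_c(x_c))$. Here $x_c\in\A^{10}$ lists the roots of $g_c$, and the coefficients of $\varphi_c$ are local functions on $Y_{n_1}\times M_{10}^R$.

\emph{Step 2: the first term of \eqref{phase}.} Let $\mathfrak m$ be the maximal ideal of the local ring of $Y_{n_1}$ at $y^0$, and let $I=(v_{h_1+1},\dots,v_h)\subset\mathfrak m$. The map $a\mapsto\Res(\tilde va)$ takes the polynomials of degree $<5R$ onto $I/\mathfrak mI$. We claim that the images of the polynomials $M/(t-z_c)$ already span.

We have $\nu^0\neq0$, because $g_1^0\ne0$ and $n_1\le h$. Eliminating $A$ from \eqref{Y} gives
\[
\nu v^2g_1^{0*}\equiv\nu^0(s^{h_1}m_1^0)^2g_1^*\pmod{s^{h+1}}.
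\]
The right side has degree $\le2h_1+n_1$ in $s$. Write $v\equiv v^-+v^+$, where $v^-$ has degree $\le h_1$ and $v^+=\sum_{h_1<l\le h}v_ls^l$. Comparing coefficients of $s^l$ for $2h_1+n_1<l\le h$, we see that these coefficients of $g_1^{0*}s^{h_1}m_1^0v^+$ lie in $\mathfrak mI$. Equivalently,
\[
\Res(\tilde v\,g_1^0m_1^0a)\in\mathfrak mI\qquad\text{whenever }\deg a<5R-h_1-n_1.
\]
By \eqref{room} this covers all $a$ of degree $<4R$. Such multiples of $g_1^0m_1^0$ represent every class modulo $\prod(t-z_c)^4$. The multiples of $\prod(t-z_c)^4$ of degree $<5R$ are exactly the span of the $M/(t-z_c)$. This proves the claim.

Let $\theta_1,\dots,\theta_d$ be a minimal set of generators of $I$. Then
\[
\Res\Big(\tilde v\prod m_c\Big)=f_1(y,b):=\Res(\tilde vt^{5R})+\sum_lb_l\theta_l(y),
\]
where $b=(b_l)$ is linear in $\prod m_c-t^{5R}$, with coefficients depending on $y$. Translating the cluster $x_c$ changes $\prod m_c$ at the rate $-5M/(t-z_c)$. By the claim, the derivatives of $b$ along these translations span $\kk^d$ at our point.

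\emph{Step 3: separation of variables.} Consider the map, defined locally,
\[
\Theta:Y_{n_1}\times(\A^{10})^R\to Y_{n_1}\times\A^d\times T^R,\qquad(y,x)\mapsto\big(y,b,(\varphi_c(x_c))_c\big).
\]
At our point the coordinates of each $x_c$ coincide. So the differential of the $c$-th component in $T$ is $\varphi_c'(z_c)$ times the projection. With Step 2, this shows that $\Theta$ is smooth. It is equivariant under $S_{10}^R$, and $f$ is the pull-back of $f_1+\sum_c\Phi_5$. The preimage $D$ of $Y_{n_1}\times\A^d\times\{0\}$ is locally the set on which each $x_c$ has equal coordinates.

Consider one summand $\cK_{i',j'}\boxtimes(\boxtimes_c\cK_{i_c,j_c})$ of $\cK_{i,j}$. By Lemma \ref{nearby}(a), the corresponding summand of $\Psi$ is obtained from
\[
\Theta^*\big(\Psi(\cK_{i',j'},f_1)\boxtimes\phi^{\boxtimes R}\big)\otimes\bigotimes_c\big(\cF_{z_c}^{\otimes i_c}\otimes\cF_{z_c}^{\otimes j_c}\otimes\sgn_{S_{j_c}}\big),
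\]
shifted to be perverse, by taking the finite direct image and the invariants of $\prod S_{i_c}\times S_{j_c}$. The group acts trivially on $D$, and $!$-restriction to $D$ replaces each $\phi$ by its costalk.

By Lemma \ref{tworows}, each $c$ adds at most $4$ to the amplitude. If $j_c\ge5$ it adds at most $3$. Indeed, the representations of $S_{j_c}$ in degree $4$ of the costalk have Young diagrams with at most two rows. Those in $\cF_{z_c}^{\otimes j_c}\otimes\sgn$ have at most two columns. A diagram with both properties has at most four boxes.

Let $R_1$ be the number of $c$ with $j_c\ge5$. Then $j-n_1\le\sum j_c\le4R+6R_1$, so
\[
R_1\ge R-\frac{n-j}6\ge0.0942n-\frac{11n}{120}>\frac n{400}.
\]
The $!$-restriction of our summand to $D$ has amplitude $\le4R-R_1$.

\emph{Step 4: restriction to the stratum.} Let $D'\subset D$ be defined by the $R$ equations that place each $x_c$ at $z_c$. By the first part of Lemma \ref{support}, the part of the support above the stratum lies locally in $D'$. On the other hand, Lemma \ref{flow} applied to translation of $b_l$ shows that every $\theta_l$ vanishes on the support. So $M$ divides $m$ on the intersection of $D'$ with the support.

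Within that intersection, the stratum is therefore defined locally by $f=0$ and by the vanishing conditions at the indices that are not good. These are at most $1+h-5R$ equations. By Lemma \ref{perv}(b), the amplitude is at most
\[
(4R-R_1)+R+(1+h-5R)=h+1-R_1.\qedhere
\]
\end{proof}

\subsection{Betti numbers}
For fixed $q$ we need a bound that is only exponential in $n$. We reduce to Euler characteristics by the method of Katz \cite{KaB}. Below, $C$ denotes an absolute constant, not always the same.

\begin{lemma}\label{betti}
If $\cF$ is everywhere tame and $V\subset M_n$ is an affine subspace, then
\[
\sum_l\dim H_c^l(V,\cK_{i,j}\otimes\cE)\le C^{n+\Delta}.
\]
\end{lemma}
\begin{proof}
The complex $\cK_{i,j}|_V[\dim V]$ is perverse: it clearly has amplitude $\le0$, and it lies in ${}^pD^{\ge0}$ by the dual of Lemma \ref{perv}(b). By Lemma \ref{perv}(d), the sum for $V$ is at most $|\chi_c(V,\cK_{i,j}\otimes\cE)|$ plus twice the sum for a general hyperplane of $V$. So it suffices to bound $|\chi_c|$ by $C^{n+\Delta}$ for every $V$.

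We compute on the pairs $(a,b)\in M_i\times M_j$ with $ab\in V$, with the sheaf $\cK_{i,0}\boxtimes\cK_{0,j}$. Fix the parts of $a$ and $b$ supported on $\Sigma$. There are at most $C^{n+\Delta}$ choices, each contributing a constant tensor factor of dimension $\le2^n$. The remaining parts $a',b'$ contribute the stalk
\[
\bigotimes_z\mathrm{Sym}^{\ord_za'}\cF_z\otimes\bigotimes_z{\textstyle\bigwedge^{\ord_zb'}}\cF_z.
\]
Suppose that the rank is two; in rank one there is a single factor in what follows. Bases of the $\cF_z$ give a basis of this stalk, indexed by the factorizations $a'=a_1a_2$, $b'=b_1b_2$ with $b_1$ and $b_2$ squarefree.

Stratify by normal varieties on which the multiplicities are constant, and take normal compactifications mapping to the symmetric powers of $\PP^1$. A pro-$p$ element of a local fundamental group permutes the roots. Any power of it that fixes $z$ acts trivially on $\cF_z$, by tameness. So it permutes suitable bases of the $\cF_z$. It acts with odd order, so its trace is the number of factorizations that it fixes. By Lemma \ref{euler}(a), we may replace our sheaf by the constant sheaf on the space of such factorizations.

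Inclusion and exclusion trade coprimality to $\Sigma$ for extra equations, with $2^{|\Sigma|}$ terms. To remove a squarefree condition, use the complex whose stalk is the exterior algebra on the set of multiple roots, with differential the product with their sum. It resolves the constant sheaf on the squarefree locus, extended by zero. Its terms are the direct images of the sign local system on the factorizations $e_0e_1^2$ with $e_1$ squarefree. By Lemma \ref{euler}(a) the sign may be dropped, and we repeat with $e_1$. Thus each of $b_1,b_2$ is replaced, in at most $2^n$ ways, by a product $e_0e_1^2e_2^4\cdots$ of unrestricted monic polynomials with $\deg e_l\le n/2^l$.

We are left with at most $C^{n+\Delta}$ Euler characteristics of $\cE$ on subschemes of spaces $\prod M_{d_\iota}$ of dimension $d\le n$, each defined by $d'\le n+|\Sigma|$ equations. Give the $l$-th coefficient of each factor the weight $l$. The equations and the phase then have weighted degree $\le n$. Add the equations, multiplied by $d'$ new variables, to the phase. This turns each term into an Euler characteristic on $\A^{d+d'}$, a union of $2^{d+d'}$ tori.

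The Newton polytope lies in the product of a weighted simplex and a standard simplex. By Lemma \ref{euler}(b), each torus contributes at most
\[
\binom{d+d'}{d}\prod_\iota\frac{n^{d_\iota}}{d_\iota!}.
\]
If $d_\iota\le n/2^l$, then $n^{d_\iota}/d_\iota!\le\exp(n2^{-l}(1+l\log2))$. Each $l$ is needed for at most four factors, so the product is at most $C^n$.
\end{proof}

\begin{lemma}\label{bilinear}
For $j\ge9n/20$, both $|T_j|$ and $|T_j'|$ are at most $q^{O(\Delta)}C^nN^{\frac34-\frac1{800}}$. Here $\Sigma$ is the set of roots of $Q$ or of $c$, respectively.
\end{lemma}
\begin{proof}
For $T_j$ we use the trace formula. By \cite{De}, the eigenvalues of Frobenius on $H_c^l(M_n,\cK_{i,j}[n]\otimes\cE)$ have modulus $\le q^{(n+l)/2}$. Now apply Theorem \ref{vanishing} and Lemma \ref{betti}.

For $T_j'$, write the group of units modulo $c$ as the product of a torus and a unipotent group $U$. The torus consists of the units of the largest \'etale subalgebra $\mathcal R$ of $\Fq[t]/(c)$. Detect the torus component of $ab$ by averaging over Dirichlet characters modulo the radical of $c$. Their sheaves $\cF$, extended by zero at the roots of $c$, are tame.

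For $g$ prime to $c$, fixing the component in $U$ means restricting to the affine subspace $V=\{g:g\bmod c\in\xi\mathcal R\}$. So Lemma \ref{betti} applies. Twisting $\cK_{i,j}$ by a character sheaf of $U$ amounts to twisting $\cF$ by a sheaf of rank one that is lisse outside $\Sigma$, including at infinity. Theorem \ref{vanishing} holds for all these twists. By Lemma \ref{fourier}(a) it therefore holds with $V$ in place of $M_n$, and we conclude as before.
\end{proof}

We now fix $q_0=(4C)^{4000}$, with $C\ge1$ as in Lemma \ref{bilinear}. The terms with $j\ge9n/20$ then contribute at most $q^{O(\Delta)}N^{3/4-1/1000}$ to either sum in Section 3.

\section{Type I Sums}

\begin{proof}[Proof of Theorem \ref{hypS}]
We may assume that $1+\deg c+|\deg\alpha|\le n/20$, as the bound is trivial otherwise. For $j<9n/20$ we then have $i\ge h+1+\deg c$. Replace $a$ by $a+xct^{i-h-1-\deg c}$, with $x\in\Fq$. This preserves the congruence and multiplies $e(\alpha\sqrt{ab})$ by $\psi(\alpha_0x/2)$. So $T_j'=0$, and the other terms were bounded in Section 4.
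\end{proof}

From here on $n$ is large, and implied constants may depend on $q$, $\pi$ and $\alpha$. Put $\kappa=\deg\beta$ and $Z_0=\overline\gamma\eta|\alpha Q|^{-1/2}$.

\begin{lemma}\label{voronoi}
We have
\[
T_j=Z_0N^{\frac34}q^{-j}\sum_{a,b}\lambda(a)\mu_\pi(b)\psi(\alpha_0x/2).
\]
The sum is over monic $a,b$ with $\deg b=j$ for which $\beta b/a=1+xs^{h+1}+O(s^{h+2})$ with some $x\in\Fq$.
\end{lemma}
\begin{proof}
On $W(\Fq)$ put $\vartheta(w)=\psi(\alpha_0w_{h+1}/2)$. Let $\mathcal X$ be the set of the $q^h$ characters that agree with $\vartheta$ on $1+\Fq s^{h+1}$. Fourier inversion gives $\vartheta=q^{-h}\sum_{\chi\in\mathcal X}\overline{\tau(\chi)}\chi$.

For fixed $v$, the map $y\mapsto z=\sqrt v(\sqrt y-1/\sqrt y)$ is a bijection from $W(\Fq)$ to the series modulo $s^{h+2}$ without constant term, and $vy+v/y=2v+z^2$. Hence
\[
\sum_y\vartheta(vy)\vartheta(v/y)=\psi(\alpha_0v_{h+1})\sum_z\psi\Big(\frac{\alpha_0}2\sum_{l=1}^hz_lz_{h+1-l}\Big)=\gamma q^{1+\frac h2}\psi(\alpha_0v_{h+1}).
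\]
Taking $v=A\sqrt{g^*}$, we obtain
\begin{equation}\label{mellin}
e(\alpha\sqrt g)=\overline\gamma\,q^{-\frac{3h}2}\sum_{\chi\in\mathcal X}\overline{\tau(\chi)}^{\,2}\chi(A^2g^*).
\end{equation}
Insert this in $T_j$ and apply Lemma \ref{FE}, in which $i'=j+\kappa$. The result is
\[
T_j=\overline\gamma\eta|Q|^{\frac12}q^{\frac h2-j-\kappa}\sum_{\deg a=j+\kappa}\ \sum_{\deg b=j}\lambda(a)\mu_\pi(b)\sum_{\chi\in\mathcal X}\chi(\beta b/a).
\]
Now use orthogonality and the identity $|Q|^{1/2}q^{3h/2-\kappa}=|\alpha Q|^{-1/2}N^{3/4}$.
\end{proof}

For a ratio $\rho=\rho_1/\rho_2$ of monic polynomials put $H_j(\rho)=\sum_{\deg b=j}\lambda(\rho b)\mu_\pi(b)$, where $\lambda$ vanishes off the polynomials.

\begin{lemma}\label{series}
We have $q^{-j}H_j(\rho)\ll_\epsilon|\rho_1\rho_2|^\epsilon q^{-j/3}$ and $-\sum_jjq^{-j}H_j(\rho)=\mathfrak S(\rho)$. Moreover $\mathfrak S(1)\ne0$.
\end{lemma}
\begin{proof}
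By multiplicativity and \eqref{singular},
\[
\sum_jH_j(\rho)u^j=(1-qu)G_\rho(u),\qquad G_\rho(u)=\prod_PG_{\rho,P}(u^{\deg P}).
\]
For $P\nmid Q\rho_1\rho_2$, the Hecke relation gives $G_{\rho,P}(x)=1-\lambda(P^2)x$. Thus $G_\rho$ is $1/L(u,\mathrm{Sym}^2\cF_\pi)$ times a product that converges absolutely for $|u|<q^{-1/2}$. This $L$-function has no zeros in that disc \cite{De}. It has no pole at $u=1/q$, by Schur's lemma. So $G_\rho$ is holomorphic in the disc and $G_1(1/q)\ne0$.

The trace formula shows that $\sum_P\lambda(P^2)/|P|$ converges when ordered by degree. So $G_\rho(1/q)=\mathfrak S(\rho)$ by Abel's theorem. On $|u|=q^{-2/3}$, the factors at $P\mid\rho_1\rho_2$ change $G_1$ by a factor $O(|\rho_1\rho_2|^\epsilon)$. Cauchy's estimate gives the bound, and differentiation at $u=1/q$ gives the sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{resonance}]
We first show that
\begin{equation}\label{uniform}
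T_j\ll N^{\frac34}\big(q^{-j/4}+N^{-1/25}\big)\qquad(j<9n/20).
\end{equation}
The pairs in Lemma \ref{voronoi} satisfy
\begin{equation}\label{box}
\deg b\le j,\qquad\deg(a-\beta b)\le j+\kappa-h-1.
\end{equation}
The polynomial solutions of \eqref{box} are the sections of a vector bundle on $\PP^1$ of rank two and degree $2j+\kappa-h-1$. If two solutions are independent over $\Fq(t)$, then both line bundle summands have non-negative degree. There are then $q^{2j+\kappa-h+1}$ solutions, and the divisor bound gives \eqref{uniform}. Otherwise all the pairs have the same ratio $\rho=a/b$ and the same $x$. The sum in Lemma \ref{voronoi} is then empty or equal to $\psi(\alpha_0x/2)H_j(\rho)$, with $|\rho_1\rho_2|\ll q^{2j}$. So \eqref{uniform} follows from Lemma \ref{series}.

Suppose that $\beta\in\Fq(t)$. For $j\le n/5$, \eqref{box} forces $a=\beta b$, so that $T_j=Z_0N^{3/4}q^{-j}H_j(\beta)$. By Lemma \ref{series} and \eqref{uniform},
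\[
-\sum_{j<9n/20}jT_j=Z_0\,\mathfrak S(\beta)N^{\frac34}+O\big(N^{\frac34-\frac1{30}}\big).
\]
With \eqref{partition} and Section 4, this proves the asymptotic formula. For $\alpha=\pm2/\sqrt Q$ we have $\beta=1$, so $Z\neq0$.

If $\beta\notin\Fq(t)$, then \eqref{box} has no solution with $b\ne0$ for $j\le j_0(n)$, where $j_0(n)\to\infty$. If $\beta$ is not a Liouville series, we may take $j_0(n)\gg n$. The remaining assertions follow from \eqref{uniform}.
\end{proof}

\section{Notes}

Inserting the Riemann hypothesis for each twist into \eqref{mellin} gives $S(N)\ll N^{3/4}\log N$. Our theorems therefore measure cancellation between different twists, whose conductor is of size about $\sqrt N$ and grows while $q$ stays fixed.

Lemma \ref{tworows} suggests why the resonance belongs to rank two. A diagram with two rows and any number of boxes can occur in a tensor power of $\cF_z$. After the twist by $\sgn$ that the M\"obius function brings, it has at most four. We used clusters of ten because $4/10$ is less than $1/2$, the limit of Section 5. This is the source of the condition $p\ge11$.

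The constants $1/1000$ and $q_0$ have not been optimized. The main loss is the condition \eqref{room}, which requires nearly all the roots to lie in small clusters. Reaching the exponent $5/8$ in this way would need control of clusters with more than $p$ roots, where Lemma \ref{normal} is not available.

\begin{thebibliography}{99}
\bibitem{AS} A. Adolphson and S. Sperber, \emph{Newton polyhedra and the degree of the $L$-function associated to an exponential sum}, Invent. Math. 88 (1987).
\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem{De} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).
\bibitem{DH} P. Deligne and G. Henniart, \emph{Sur la variation, par torsion, des constantes locales d'\'equations fonctionnelles de fonctions $L$}, Invent. Math. 64 (1981).
\bibitem{ES} J. Ellenberg and M. Shusterman, \emph{Averages of arithmetic functions over conductors of function fields}, preprint (2026).
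\bibitem{Il1} L. Illusie, \emph{Th\'eorie de Brauer et caract\'eristique d'Euler--Poincar\'e}, Ast\'erisque 82--83 (1981).
\bibitem{Il2} L. Illusie, \emph{Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque 223 (1994).
\bibitem{Il3} L. Illusie, \emph{Around the Thom--Sebastiani theorem}, Manuscripta Math. 152 (2017).
\bibitem{ILS} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. IH\'ES 91 (2000).
\bibitem{KaA} N. Katz, \emph{Affine cohomological transforms, perversity, and monodromy}, J. Amer. Math. Soc. 6 (1993).
\bibitem{KaS} N. Katz, \emph{Estimates for ``singular'' exponential sums}, Int. Math. Res. Not. (1999).
\bibitem{KaB} N. Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. 7 (2001).
\bibitem{Laf} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002).
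\bibitem{Lau} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987).
\bibitem{Ma} Z. Y. Ma, \emph{Optimal homological vanishing: cancellation of character sums and Patterson's conjecture over $\Fq[t]$}, arXiv:2606.26440.
\bibitem{Ren} X. Ren, \emph{Vinogradov's exponential sum over primes}, Acta Arith. 124 (2006).
\bibitem{Sai} M. Saibi, \emph{Transformation de Fourier--Deligne sur les groupes unipotents}, Ann. Inst. Fourier 46 (1996).
\bibitem{Saw1} W. Sawin, \emph{Square-root cancellation for sums of factorization functions over short intervals in function fields}, Duke Math. J. 170 (2021).
\bibitem{Saw2} W. Sawin, \emph{Square-root cancellation for sums of factorization functions over squarefree progressions in $\Fq[t]$}, Acta Math. 233 (2024).
\bibitem{Ye} Y. Ye, \emph{Zero density in short strips and short-interval bounds toward Hypothesis S}, arXiv:2610.15989.
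\bibitem{Zhao} L. Zhao, \emph{Oscillations of Hecke eigenvalues at primes}, Rev. Mat. Iberoam. 22 (2006); arXiv:math/0508129.
\end{thebibliography}

\end{document}
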